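# Short proofs of the Panagiotopoulos–Tent theorems on universal and generic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panagiotopoulos and Tent proved that an approximable class with a universal structure has a generic one, that the converse fails, and that there is no generic $C_4$-free graph. We give short, self-contained proofs of all three statements. They use neither weak Fraïssé theory nor structure theorems for graphs. As a supplement, we show that a generic $C_k$-free graph exists for every odd $k$, which answers one of their questions.

## 1. Results and previous work

All languages and structures are countable. We write $A\le M$ for "substructure" and f.g. for "finitely generated". Embeddings of graphs preserve edges and non-edges. A graph is *$C_k$-free* if it has no cycle of length $k$, induced or not.

Let $\mathcal K$ be a nonempty isomorphism-closed class of f.g. structures with countably many isomorphism types. Assume that $\mathcal K$ is closed under f.g. substructures and that each member has a proper extension in $\mathcal K$. The associated *approximable class* $\mathcal C$ consists of the structures on $\mathbb N$ that are not f.g. and whose f.g. substructures all lie in $\mathcal K$. Its topology has the basic open sets
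$$\mathcal O_A=\{M\in\mathcal C: A\le M\}\qquad(A\in\mathcal K,\ \operatorname{dom}A\subseteq\mathbb N).$$
A member of $\mathcal C$ is *universal* if every member embeds in it. It is *generic* if its isomorphism class is comeagre.

The main results of Panagiotopoulos and Tent [PT] are the following.

**Theorem 1.** *(a) If an approximable class has a universal element, then it has a generic element. (b) The converse is false.*

**Theorem 2.** *The class of $C_4$-free graphs on $\mathbb N$ has no generic element.*

### Previous proofs

Both proofs in [PT] rest on the theorem that a generic element exists exactly when $\mathcal K$ has joint embedding and weak amalgamation [Kr, KT].

Theorem 1(a) was obtained independently, in terms of games, by Krawczyk and Kubiś [KK, §6]. Both papers first derive weak amalgamation from universality, using a binary tree of extensions or a game strategy. They then need the construction of the weak Fraïssé limit and the proof that it is generic. For 1(b), [PT] proves weak amalgamation for graphs omitting a three-triangle windmill and quotes a non-universality theorem of Komjáth. The easier classes of bounded-degree graphs are treated in [Ku] and [KK, §6].

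Theorem 2 strengthens the theorem of Hajnal and Pach [HP] that there is no universal $C_4$-free graph. The only earlier proof I know is that of [PT]. It uses the Blokhuis–Brouwer structure theorem for geodetic graphs of diameter two [BB] and a non-existence theorem for strongly regular graphs [DF]. After a preliminary extension, these supply a geodesic of length three, to which configurations of five and seven vertices are attached.

### What is new

- **Theorem 1(a)** is proved directly. We discard the boundaries of countably many explicit sets, and a one-step back-and-forth shows that the remaining structures are isomorphic. No amalgamation property, tree, game or limit construction is needed.
- **Theorem 1(b)** is witnessed by coloured partial injections, a stripped-down version of the bounded-degree example.
- **Theorem 2** is proved over a new base graph, four disjoint triangles. One observation about this graph reduces both structure theorems to a short trace computation. The same observation gives two incompatible extensions with only three new vertices.

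The proofs of Theorems 1 and 2 invoke no outside results. Section 5 is a separate supplement on odd cycles.

### Borrowed ideas

The proof of 1(a) is modelled on Vaught's treatment of atomic models [V], and its claim (2) is a form of the weak injectivity of [KK]. Closing a set under common neighbours, and using this to force two embeddings to agree, comes from [PT]. Lemma 3 is a special case of the friendship theorem [ERS]. Its proof adapts the classical regularity argument and the choice of a prime dividing $k-1$ from the walk-counting proofs [LP, H].

## 2. Two standard facts

**Baire property.** *The space $\mathcal C$ is nonempty, and no nonempty open subset is meagre.*

The union of a strictly increasing sequence in $\mathcal K$ is isomorphic to a member of $\mathcal C$, so $\mathcal C\neq\emptyset$. Let $\mathcal O_{A_0}\ne\emptyset$ and let $W_0,W_1,\dots$ be dense open sets. Given $A_n$, pick a member of $\mathcal O_{A_n}\cap W_n$. Take a f.g. substructure $A_{n+1}\supsetneq A_n$ of it, so large that $n\in A_{n+1}$ and $\mathcal O_{A_{n+1}}\subseteq W_n$. Then $\bigcup_n A_n\in\mathcal O_{A_0}\cap\bigcap_n W_n$.

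**Relabelling.** *Let $M,N\in\mathcal C$, let $A\le M$ be f.g., and let $g:A\to N$ be an embedding. Then $g$ extends to an isomorphism $N'\to N$ for some $N'\in\mathcal O_A$.*

Since $M$ and $N$ are not f.g., both $A$ and $g(A)$ have infinite complement in $\mathbb N$. Extend $g$ to a permutation of $\mathbb N$ and pull $N$ back along it.

## 3. Proof of Theorem 1

For finite tuples $a,b$, write $(M,a)\to(N,b)$ if some embedding $M\to N$ sends $a$ to $b$. Write $(M,a)\preceq(N,b)$ if $(A,a)\to(N,b)$ for every f.g. $A\le M$ containing $a$. The relation $\preceq$ is transitive, and it implies that $a$ and $b$ satisfy the same atomic formulas.

**Proof of (a).** Let $U$ be universal. For tuples $a,u$ in $\mathbb N$ of equal length and f.g. $B\le U$ containing $u$, put
$$V(a,u,B)=\{M\in\mathcal C:(B,u)\to(M,a)\},\qquad F(a,u)=\{M\in\mathcal C:(M,a)\preceq(U,u)\}.$$
Membership in the first set and non-membership in the second are each witnessed by a f.g. substructure of $M$. So the first is open, the second is closed, and both have nowhere dense boundary. There are countably many such sets. Hence the set $X$ of structures lying on none of their boundaries is comeagre, and in particular nonempty. We show that all members of $X$ are isomorphic.

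Let $M\in X$ and let $a$ be a tuple in $M$. Choose an embedding $f:M\to U$ and put $u=f(a)$.

**(1)** *We have $(U,u)\preceq(M,a)$.*

Apply relabelling to the restrictions of $f$. It shows that every neighbourhood of $M$ contains some $N'$ with $(N',a)\cong(U,u)$. So $M$ lies in the closure of each $V(a,u,B)$. Since $M$ is not on the boundary, it lies in each $V(a,u,B)$, as required.

**(2)** *There is a f.g. $A\le M$ containing $a$ such that $(N,g(a))\preceq(M,a)$ for every $N\in\mathcal C$ and every embedding $g:A\to N$.*

The structure $M$ lies in $F(a,u)$, hence in its interior. So $\mathcal O_A\subseteq F(a,u)$ for some f.g. $A\le M$ containing $a$. By relabelling, $(N,g(a))\preceq(U,u)$. Now apply (1).

Now let $M,N\in X$. By universality and (1) for the empty tuple,
$$(M,\emptyset)\preceq(U,\emptyset)\preceq(N,\emptyset).$$
Suppose that $(M,a)\preceq(N,b)$, and let $c\in M$. Take $A$ from (2) for the tuple $ac$. There is an embedding $g:A\to N$ with $g(a)=b$. Putting $d=g(c)$, we get
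$$(N,bd)\preceq(M,ac).$$
The tuples have grown, and $M$ and $N$ have exchanged roles. Repeat this step with $c=0,0,1,1,2,2,\dots$. The two resulting sequences exhaust $M$ and $N$ and satisfy the same atomic formulas, including equalities. They therefore define an isomorphism $M\cong N$. ∎

**Proof of (b).** Take a binary relation $R$ and a unary relation $P$, viewed as a colouring. Let $\mathcal K$ consist of the finite structures in which each point has at most one $R$-successor and at most one $R$-predecessor. These are the disjoint unions of coloured directed paths and cycles.

A path can be closed into a cycle with one new point, and new cycles can be added freely. So for each $n$ and each finite coloured cycle $Z$, the conditions "$n$ lies on a cycle" and "there are at least $n$ copies of $Z$" define dense open subsets of $\mathcal C$. A structure satisfying all these conditions is the disjoint union of infinitely many copies of every finite coloured cycle. That structure is therefore generic.

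For $S\subseteq\mathbb N$, let $M_S\in\mathcal C$ be $\mathbb N$ with its successor relation and $P=S$. If $f$ embeds $M_S$ in $U\in\mathcal C$, then $f(0)$ determines $f$, and hence determines $S$. So only countably many $M_S$ embed in $U$, and $U$ is not universal. ∎

## 4. Proof of Theorem 2

A graph is $C_4$-free exactly when any two distinct vertices have at most one common neighbour. Let $A$ be the disjoint union of four triangles, with vertices in $\mathbb N$. In this section, an *extension* of a graph is a finite $C_4$-free graph containing it as an induced subgraph.

**Observation.** *For any vertices $x,y$ of an extension of $A$, there are distinct non-adjacent vertices $b,c\in A$, neither of which is equal or adjacent to $x$ or $y$.*

Two of the four triangles contain neither $x$ nor $y$. A vertex outside a triangle has at most one neighbour in it, since two would give a 4-cycle. So each of these two triangles has a vertex adjacent to neither $x$ nor $y$.

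**Lemma 3.** *In every extension $D$ of $A$, some two distinct vertices have no common neighbour.*

*Proof.* Otherwise any two distinct vertices have exactly one. If $v,w$ are non-adjacent, each first step from $v$ then continues uniquely to a walk of length three ending at $w$. Counting these walks from both ends gives $\deg v=\deg w$. By the Observation, any two vertices have a common non-neighbour. So $D$ is regular, say of degree $k$. Since $D$ is connected and properly contains a triangle, $k\ge3$.

The adjacency matrix $Q$ satisfies $Q^2=J+(k-1)I$, where $J$ is the all-ones matrix. Work modulo a prime dividing $k-1$. Then $Q^2=J$ has rank one, so $0$ is an eigenvalue of $Q$ of algebraic multiplicity at least $|D|-1$. The all-ones vector supplies the remaining eigenvalue, $k\equiv1$. Hence $\operatorname{tr}Q\equiv1$. But $Q$ has zero diagonal. ∎

**Lemma 4.** *Every extension $E$ of $A$ has extensions $E_0,E_1$ such that no two embeddings $f_0:E_0\to U$ and $f_1:E_1\to U$ into a $C_4$-free graph $U$ agree on $A$.*

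*Proof.* Start with $A$ and repeatedly adjoin any vertex of $E$ that has two neighbours in the current set. Let $D$ be the induced subgraph on the final set. By Lemma 3, some distinct $x,y\in D$ have no common neighbour in $D$, and hence none in $E$. Take $b,c$ from the Observation.

Form $E_0$ from $E$ by adding three vertices $z,s,t$ and the edges
$$zx,\ zy,\qquad sz,\ sb,\qquad tz,\ tc.$$
Form $E_1$ by also adding the edge $st$.

We check that $E_1$, and hence $E_0$, is $C_4$-free. The neighbourhoods of $z,s,t$ in $E$ are $\{x,y\}$, $\{b\}$, $\{c\}$. These sets are disjoint, and no edge joins two of them. So a path that leaves one new vertex, runs through $E$, and ends at another has length at least four. This rules out 4-cycles with two or three new vertices. A 4-cycle with exactly one new vertex would consist of $x,z,y$ and a common neighbour of $x,y$ in $E$, and there is none.

Suppose that $f_0$ and $f_1$ agree on $A$. Since $U$ is $C_4$-free, agreement at two distinct vertices forces agreement at any common neighbour of them in $E_0$. So $f_0$ and $f_1$ agree on $D$, then at $z$, then at $s$ and $t$. This is impossible, because $s,t$ are adjacent in $E_1$ and not in $E_0$. ∎

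**Proof of Theorem 2.** Fix a $C_4$-free graph $U$ on $\mathbb N$. For each of the countably many embeddings $e:A\to U$, let $S_e$ be the set of $M\in\mathcal O_A$ that have an embedding into $U$ extending $e$.

Every open set meeting $\mathcal O_A$ contains $\mathcal O_E$ for some extension $E$ of $A$. Choose the new vertices in Lemma 4 from $\mathbb N$. Then $\mathcal O_{E_0}$ and $\mathcal O_{E_1}$ are nonempty open subsets of $\mathcal O_E$, and $S_e$ misses at least one of them. So $S_e$ is nowhere dense.

Thus the members of $\mathcal O_A$ that embed in $U$ form a meagre set. Since $\mathcal O_A$ is not meagre, $U$ is neither generic nor universal. ∎

## 5. Supplement: odd cycles

Question 3 of [PT] asks whether a generic $C_k$-free graph exists for some $k>4$. The answer is yes, and as far as I know this is new.

In this section only, we use the criterion of [KT, Theorem 2.5]; see also [Kr]. It says that $\mathcal C$ has a generic element if and only if both of the following hold.

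- *Joint embedding:* any two members of $\mathcal K$ embed in a third.
- *Weak amalgamation:* each $A\in\mathcal K$ has an extension $\widehat A\in\mathcal K$ such that any $B,C\in\mathcal K$ extending $\widehat A$ embed in a common member of $\mathcal K$ by maps that agree on $A$.

**Theorem 5.** *For every odd $k\ge3$ there is a generic $C_k$-free graph.*

*Proof.* Disjoint unions give joint embedding. For weak amalgamation, let $A$ be a finite $C_k$-free graph. An *ear* is a path of length $\ell$, where $2\le\ell<k$, with distinct ends $x,y\in A$ and interior outside $A$. Its *type* is $(\{x,y\},\ell)$. There are finitely many types. For a set $T$ of types, let $A(T,m)$ be $A$ with $m$ new ears of each type in $T$, all with disjoint interiors.

Choose $T$ maximal such that $A(T,1)$ is $C_k$-free, and put $\widehat A=A(T,k)$. A cycle in $\widehat A$ using two ears of the same type is their union, so it has even length. Every other cycle lies in a copy of $A(T,1)$. Hence $\widehat A$ is $C_k$-free.

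In any $C_k$-free graph containing $\widehat A$, every ear has its type in $T$. Indeed, suppose an ear has type $\tau\notin T$. It has fewer than $k$ interior vertices, so for each type in $T$ its interior misses one of the $k$ ears of that type in $\widehat A$. The graph therefore contains $A(T\cup\{\tau\},1)$ as a subgraph, contrary to the maximality of $T$.

Let $B,C$ be finite $C_k$-free graphs extending $\widehat A$. Glue disjoint copies of them along $A$, adding no edges, and suppose the result has a $k$-cycle. If the cycle meets $A$ in at most one vertex, it lies in $B$ or in $C$, which is impossible. Otherwise it splits into edges of $A$ and ears, each ear lying in $B$ or in $C$. Replace these ears by distinct ears of $\widehat A$ of the same types. This gives a $k$-cycle in $\widehat A$, a contradiction. ∎

Cherlin and Komjáth [CK] proved that there is no universal countable $C_k$-free graph for any $k\ge4$. So the pentagon-free graphs are a further example for Theorem 1(b), defined, like the example in [PT], by one forbidden subgraph. The case of even $k\ge6$ is not settled here.
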